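\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\slack}{\operatorname{sl}}
\newcommand{\col}{\operatorname{col}}

\title{Faces and degenerations of marked chain-order polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1986 Stanley described the faces of the order polytope of a finite poset and left those of the chain polytope undescribed. The recent resolution of the Hibi--Li conjecture compares the numbers of these faces without listing them. We give a combinatorial description of the faces of every marked chain-order polytope, and we show that each face is again such a polytope. In particular, the faces of chain polytopes are exactly the chain-order polytopes. We then construct one flat family whose fibres are the Ehrhart rings of all the chain-order polytopes of a marked poset. In this family, turning order coordinates into chain coordinates is a specialization. Hence the Gelfand--Tsetlin toric variety degenerates to the Feigin--Fourier--Littelmann--Vinberg toric variety, and the Hibi--Li inequality holds for every graded Betti number. The number of column vectors also increases, and it stays the same exactly when the two polytopes are unimodularly equivalent.
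\end{abstract}

{\small\noindent\textit{Keywords:} order polytope, chain polytope, face lattice, flat degeneration, Betti numbers, Gelfand--Tsetlin polytope.\par}

\section{Introduction}\label{sec:intro}
This paper proves two structure theorems about the polytopes of the Hibi--Li conjecture. Let $\OO(P)$ and $\CC(P)$ be the order polytope and the chain polytope of a finite poset $P$ \cite{Stanley}. Hibi and Li \cite{HL} showed that they are unimodularly equivalent exactly when $P$ has no induced copy of the poset $X$ of Figure~\ref{fig:posets}, and they conjectured that $\CC(P)$ has at least as many faces as $\OO(P)$ in each dimension. Fourier \cite{Fourier} proved this inequality, and Goel \cite{Goel} found the least possible surplus when $P$ contains $X$. Their proofs count faces indirectly, and they leave two questions unanswered.

\begin{problem}\label{prob}
\textup{(a)} What are the faces of $\CC(P)$?
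\textup{(b)} Is there a relation between the two polytopes that makes $\CC(P)$ the more degenerate one, also for invariants other than face numbers?
\end{problem}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.6,baseline=(current bounding box.center)]
 \foreach \nm/\x/\y/\s in {a/0/0/left,b/2/0/right,c/1/1/right,g/0/2/left,h/2/2/right}
  {\fill (\x,\y) circle (2.2pt); \node[\s] at (\x,\y) {\small $\nm$};}
 \draw (0,0)--(1,1)--(2,0); \draw (0,2)--(1,1)--(2,2);
\end{tikzpicture}
\qquad\qquad
\begin{tikzpicture}[scale=0.6,baseline=(current bounding box.center)]
 \foreach \nm/\x/\y/\s in {a_1/0/0/left,a_2/0/1/left,c/0/2/left,d_1/0/3/left,d_2/0/4/left,a/2/0.5/right,e_1/2/1.5/right,e_2/2/2.5/right,d/2/3.5/right}
  {\fill (\x,\y) circle (2.2pt); \node[\s] at (\x,\y) {\small $\nm$};}
 \draw (0,0)--(0,4); \draw (2,0.5)--(2,3.5); \draw (2,0.5)--(0,2)--(2,3.5);
\end{tikzpicture}
\caption{The poset $X$ (left) and the poset $Y$ of Proposition~\ref{prop:strict} (right).}\label{fig:posets}
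\end{figure}

Part (a) goes back to Stanley, who indexed the faces of $\OO(P)$ by partitions of the poset and did not pursue the same question for $\CC(P)$. Descriptions are known for edges \cite{HLSS}, for $2$-faces \cite{FLM}, for simplex faces \cite{Mori}, and for maximal ranked posets \cite{AFJ}. Part (b) is our formulation. Evidence for it comes from Miyazaki \cite{Miy}: if the Ehrhart ring of $\CC(P)$ is level, then so is that of $\OO(P)$, and the converse fails.

We answer both parts for the \emph{marked chain-order polytopes} $\OO_C$ of \cite{FF,FFLP}, defined in Section~\ref{sec:prelim}. Here $C$ is an arbitrary subset of the set $V$ of unmarked elements, and its members index the chain coordinates. For a suitable marked poset, $\OO_\varnothing$ is a Gelfand--Tsetlin (GT) polytope and $\OO_V$ is the Feigin--Fourier--Littelmann--Vinberg (FFLV) polytope of the same weight \cite{ABS}. We write $\Bbbk[Q]$ for the Ehrhart ring of a lattice polytope $Q$ over a field $\Bbbk$, $\beta_{i,j}$ for graded Betti numbers, and $\col(Q)$ for the number of column vectors of $Q$.

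\begin{theorem}\label{thm:main}
Fix a marked poset, and let $C\subseteq C'\subseteq V$.
\begin{enumerate}
\item[(a)] The nonempty faces of $\OO_C$ are in bijection with the networks of Definition~\ref{def:network}. Each face is unimodularly equivalent to an explicit marked chain-order polytope \textup{(Theorem~\ref{thm:faces})}.
\item[(b)] There is a graded algebra, free over $\Bbbk[\tau_p:p\in V]$, whose fibre at a point $c\in\Bbbk^V$ is $\Bbbk[\OO_{\{p\,:\,c_p=0\}}]$ \textup{(Theorem~\ref{thm:family})}. So $\Bbbk[\OO_C]$ degenerates flatly to $\Bbbk[\OO_{C'}]$.
\item[(c)] We have $\beta_{i,j}(\Bbbk[\OO_C])\leq\beta_{i,j}(\Bbbk[\OO_{C'}])$ for all $i$ and $j$ \textup{(Corollary~\ref{cor:betti})}.
\item[(d)] We have $\col(\OO_C)\leq\col(\OO_{C'})$, with equality if and only if $\OO_C$ and $\OO_{C'}$ are unimodularly equivalent \textup{(Theorem~\ref{thm:equality})}.
\end{enumerate}
\end{theorem}

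Parts (c) and (d) are algebraic counterparts of the inequality and of the equality statement in the Hibi--Li conjecture. Table~\ref{tab:compare} places them beside earlier work.

The closest earlier results on part (b) are the following. The polytopes $\OO(P)$ and $\CC(P)$, and the GT and FFLV polytopes, are related by combinatorial mutations \cite{Hig,FH}, and a mutation gives a flat family with the two toric varieties as special fibres \cite{Ilten}. They also have common degenerations \cite{FM}. These relations are symmetric in the two polytopes, while ours is not. For unmarked posets, Reiner and Rhoades \cite{RR} identified the harmonic algebra of $\OO(P)$ with the Ehrhart ring of $\CC(P)$, and Cavey \cite{Cavey} showed that a harmonic algebra is an associated graded ring of the Ehrhart ring. In characteristic zero, these two results together give the case of (b) in which the poset is unmarked, $C=\varnothing$ and $C'=V$. We have not seen part (c) recorded even in that case.

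\begin{table}[htb]
\centering\small
\caption{The results of this paper and earlier work.}\label{tab:compare}
\vspace{2pt}
\begin{tabular}{@{}p{0.45\textwidth}@{\hspace{0.04\textwidth}}p{0.51\textwidth}@{}}
\toprule
This paper & Earlier\\
\midrule
All faces of $\OO_C$, for every $C$ (Theorem~\ref{thm:faces}).
& All faces for $C=\varnothing$ \cite{Stanley,Pegel}; special faces or special posets otherwise \cite{HLSS,FLM,Mori,AFJ}.\\
\addlinespace
One flat family containing every $\OO_C$; GT degenerates to FFLV (Theorem~\ref{thm:family}).
& Mutation equivalence \cite{Hig,FH}; the unmarked extreme case follows from \cite{RR,Cavey}.\\
\addlinespace
Every graded Betti number increases with $C$ (Corollary~\ref{cor:betti}).
& Levelness passes from $\CC(P)$ to $\OO(P)$ \cite{Miy}.\\
\addlinespace
One number detects unimodular equivalence for all $C\subseteq C'$ (Theorem~\ref{thm:equality}).
& Face numbers detect it for order and chain polytopes, marked or not \cite{HL,Fourier,Goel}.\\
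\bottomrule
\end{tabular}
\end{table}

\paragraph{Outline of the proof.}
We read a chain coordinate as the duration of a task and an order coordinate as a time, as in the critical path method \cite{KW}. A task that lies on a tight chain has a forced start and a forced finish. We split each such task into these two events and group comparable events that happen simultaneously. The resulting partition is the network of the face, and its blocks are the coordinates of the face. For the degeneration, we replace the monomial of a lattice point $v$ of the marked order polytope by a product of powers of $s_p$ and of $1+\tau_ps_p$. After any specialization of the parameters $\tau_p$, these products form a basis of the Ehrhart ring of a chain-order polytope. The inequalities then follow from semicontinuity.

We quote the criterion of Hibi and Li \cite[Theorem~2.1]{HL}, a dimension formula of Bruns and Gubeladze \cite[Theorem~3.2]{BG}, the description of the canonical module of an Ehrhart ring \cite[Theorem~6.3.5]{BH}, and standard facts about polytopes \cite{Ziegler} and algebraic groups \cite{Hum}. The applications to GT patterns also use \cite{ABS,FFL}. Everything else is proved here. We do not derive the face inequality of \cite{Fourier} from the degeneration, and we do not determine when the two Betti tables coincide.

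\section{Preliminaries}\label{sec:prelim}
\paragraph{Notation.}
A subset of a poset is \emph{connected} if its comparability graph is connected. Let $\pi$ be a partition of a poset $D$, and write $[u]$ for the block of $u$. We call $\pi$ \emph{acyclic} if the relations $[u]\leq[u']$, for $u\leq u'$, generate a partial order on the blocks. This poset is denoted by $D/\pi$. The blocks of an acyclic partition are \emph{convex}: if $u\leq u'\leq u''$ and $[u]=[u'']$, then $[u']=[u]$.

\paragraph{Faces.}
Two points of a polytope lie in the relative interior of the same face if and only if the same defining inequalities are tight at both. If some point satisfies every defining inequality strictly, then the points with this property form the interior. Two lattice polytopes are \emph{unimodularly equivalent} if an affine bijection between their affine hulls matches the polytopes and matches the lattice points of the hulls.

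\paragraph{Marked chain-order polytopes.}
A \emph{marked poset} consists of a finite poset $P$, a subset $A$ that contains all minimal and all maximal elements, and an order-preserving map $\lambda\colon A\to\mathbb Z_{\geq0}$. Put $V=P\setminus A$, and extend every $x\in\mathbb R^V$ by $x_a=\lambda(a)$ for $a\in A$. For $C\subseteq V$, a \emph{$C$-chain} is a chain
\[
\gamma=(a<p_1<\dots<p_k<b),\qquad k\geq0,\quad p_1,\dots,p_k\in C,\quad a,b\in P\setminus C.
\]
Its \emph{slack} at $x$ is $\slack_\gamma(x)=x_b-x_a-\sum_ix_{p_i}$, and it is \emph{tight} at $x$ if the slack is $0$. Put
\[
\OO_C=\OO_C(P)=\{x\in\mathbb R^V:\ x_p\geq0\text{ for }p\in C,\ \ \slack_\gamma(x)\geq0\text{ for every $C$-chain }\gamma\}.
\]
In \cite{FFLP} only saturated chains are listed; the other inequalities are sums of the listed ones. The polytope $\OO_\varnothing$ consists of the order-preserving extensions of $\lambda$. For an integer $m\geq0$, the dilate $m\OO_C$ is the polytope of the marking $m\lambda$.

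An unmarked poset $P_0$ is treated by adjoining a least element $\hat0$ with mark $0$ and a greatest element $\hat1$ with mark $1$. We then call the polytopes $\OO_C$ \emph{chain-order polytopes}; the two extreme ones are $\OO_\varnothing=\OO(P_0)$ and $\OO_{P_0}=\CC(P_0)$.

For $v\in\OO_\varnothing$ and $p\in V$, put $L_p(v)=\max_{r<p}v_r$. Define $\phi_C(v)\in\mathbb R^V$ by $\phi_C(v)_p=v_p-L_p(v)$ for $p\in C$, and by $\phi_C(v)_p=v_p$ otherwise.

\begin{lemma}[{\cite[Theorem~2.1]{FFLP}}]\label{lem:transfer}
The map $\phi_C$ is a bijection from $\OO_\varnothing$ onto $\OO_C$, and it restricts to a bijection between their lattice points.
\end{lemma}
\begin{proof}
Let $x=\phi_C(v)$. Then $x_p\geq0$ for $p\in C$. Along a $C$-chain, with $p_0=a$, we have $x_{p_i}\leq v_{p_i}-v_{p_{i-1}}$, so
\begin{equation}\label{eq:telescope}
v_a+x_{p_1}+\dots+x_{p_k}\leq v_{p_k}\leq v_b .
\end{equation}
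Hence $x\in\OO_C$. Conversely, let $x\in\OO_C$. Going through a linear extension of $P$, put $v_p=x_p+\max_{r<p}v_r$ for $p\in C$ and $v_p=x_p$ otherwise. For $p\in C$ we have $v_r\leq v_p$ whenever $r<p$. By induction, $v_p=x_a+\sum_ix_{p_i}$ for some chain $a<p_1<\dots<p_k=p$ with $a\notin C$ and all $p_i\in C$. So the inequalities of $\OO_C$ give $v_r\leq v_b$ whenever $r<b$ and $b\notin C$. Thus $v\in\OO_\varnothing$, and $v$ is the only preimage of $x$. Both constructions preserve integrality.
\end{proof}

Call the marking \emph{strict} if $\lambda(a)<\lambda(b)$ whenever $a<b$ in $A$.

\begin{lemma}\label{lem:strict}
If the marking is strict, then some point satisfies every defining inequality of $\OO_C$ strictly. In particular $\dim\OO_C=|V|$.
\end{lemma}
\begin{proof}
For $p\in V$, put $v_p=\max\{\lambda(a):a\in A,\ a<p\}+\varepsilon j(p)$, where $j(p)\geq1$ is the position of $p$ in a linear extension. For small $\varepsilon>0$, the map $v$ is strictly order-preserving. So $\phi_C(v)_p>0$ for $p\in C$, and the last inequality of \eqref{eq:telescope} is strict.
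\end{proof}

\paragraph{Ehrhart rings.}
The \emph{Ehrhart ring} $\Bbbk[Q]$ of a lattice polytope $Q$ is the span of the monomials $t^xz^m$, where $m\geq0$ and $x$ is a lattice point of $mQ$. It is graded by $m$. If it is generated in degree $1$, its Betti numbers $\beta_{i,j}$ are taken over the polynomial ring with one variable for each lattice point of $Q$. They are the dimensions of the graded pieces of the Koszul homology with respect to any basis of $\Bbbk[Q]_1$.

A \emph{column vector} of $Q$ is a nonzero lattice vector $w$ for which some facet $F$ has the following property: $x+w\in Q$ for every lattice point $x\in Q\setminus F$. If $\mathbb C[Q]$ is generated in degree $1$, then its group of graded automorphisms has dimension
\begin{equation}\label{eq:BG}
\col(Q)+\dim Q+1
\end{equation}
by \cite[Theorem~3.2]{BG}.

\section{The faces}\label{sec:faces}
Fix $C\subseteq V$. Let $K$ and $N$ be disjoint subsets of $C$, and put $Z=C\setminus(K\cup N)$. The poset $D=D(K,N)$ is obtained from $P$ by deleting $Z$ and replacing each $p\in K$ by two elements $p^-<p^+$, which are related to the other elements as $p$ was. For $p\in P\setminus(K\cup Z)$, put $p^-=p^+=p$. The elements of $D\setminus N$ are called \emph{events}.

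\begin{definition}\label{def:network}
A \emph{network} is a triple $\NN=(K,N,\pi)$, where $\pi$ is a partition of $D(K,N)$ with the following properties.
\begin{enumerate}
\item[(N1)] The partition $\pi$ is acyclic, and its blocks are connected.
\item[(N2)] Each $r\in N$ forms a block by itself. For each $p\in K$, the blocks $[p^-]$ and $[p^+]$ are distinct, and each has at least two elements.
\item[(N3)] Marked elements of the same block have the same mark, and marked elements $a,b$ with $[a]<[b]$ satisfy $\lambda(a)<\lambda(b)$.
\end{enumerate}
\end{definition}

For an unmarked poset, (N3) says only that $[\hat0]\neq[\hat1]$. In general, mark the blocks that contain marked elements. These include all minimal and all maximal blocks, so $D/\pi$ is a marked poset, and its marking is strict by (N3). Regard $N$ as a set of blocks, and put
\[
Q_\NN=\OO_N(D/\pi).
\]
For $y\in Q_\NN$, define $x=\iota_\NN(y)\in\mathbb R^V$ by
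\[
x_p=0\ \ (p\in Z),\qquad x_p=y_{[p^+]}-y_{[p^-]}\ \ (p\in K),\qquad x_p=y_{[p]}\ \ \text{otherwise}.
\]

\paragraph{Links.}
A \emph{link} is a chain $p^+<r_1<\dots<r_k<q^-$ of $D$ with $k\geq0$, all $r_i\in N$, and $p<q$ in $P\setminus(Z\cup N)$. It is \emph{direct} if $k=0$. If we delete the elements of $Z$ from a $C$-chain $\gamma$ and cut it at the remaining elements outside $N$, we obtain the \emph{links of $\gamma$}.

Suppose that $x\in\mathbb R^V$ vanishes on $Z$, and that $\theta$ is a function on the events with
\begin{equation}\label{eq:times}
\theta(p)=x_p\ \ (p\notin C),\qquad \theta(p^+)-\theta(p^-)=x_p\ \ (p\in K).
\end{equation}
Define the \emph{slack} of the link above to be $\theta(q^-)-\theta(p^+)-\sum_ix_{r_i}$. By telescoping,
\begin{equation}\label{eq:links}
\slack_\gamma(x)\ \text{ is the sum of the slacks of the links of }\gamma .
\end{equation}

\subsection{The network of a point}
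Let $x\in\OO_C$. Let $Z$ be the set of $p\in C$ with $x_p=0$, let $K$ be the set of elements of $C\setminus Z$ that lie on a tight $C$-chain, and let $N=C\setminus(Z\cup K)$.

For $p\notin C$, put $\theta(p)=x_p$. For $p\in K$, choose a tight $C$-chain through $p$, let $\theta(p^-)$ be the sum of the coordinates of the elements that precede $p$ on it, and put $\theta(p^+)=\theta(p^-)+x_p$. This does not depend on the chain. Indeed, splicing two tight chains at $p$, in either order, gives two $C$-chains whose slacks are the two differences of the candidate values, and both slacks are nonnegative. So $\theta$ satisfies \eqref{eq:times}.

Join two events when they form a direct link of slack $0$. Let $\pi$ consist of the connected components of this graph and of the singletons of $N$. Put $\NN(x)=(K,N,\pi)$.

\begin{lemma}\label{lem:point}
The triple $\NN=\NN(x)$ is a network, and it depends only on which defining inequalities of $\OO_C$ are tight at $x$. Moreover, $x=\iota_\NN(y)$ for an interior point $y$ of $Q_\NN$.
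\end{lemma}
\begin{proof}
Consider a link $p^+<r_1<\dots<r_k<q^-$. Take the part of a tight chain that ends at $p$, or $p$ alone if $p\notin C$. Continue with $r_1,\dots,r_k$, and then with the part of a tight chain that starts at $q$, or $q$ alone if $q\notin C$. This gives a $C$-chain with the same slack as the link. So every link has nonnegative slack, and the slack is positive if $k\geq1$, because $r_1$ lies on no tight chain. Together with \eqref{eq:links}, this also shows that a direct link $p^+<q^-$ has slack $0$ exactly when $p$ and $q$ are consecutive on some tight chain. Hence $\NN$ depends only on the tight inequalities.

The function $\theta$ is constant on each block of events, and $\theta(p^-)<\theta(p^+)$ for $p\in K$. So, for any chain $u<r_1<\dots<r_k<u'$ of $D$ with events $u,u'$ and all $r_i\in N$, we have
\[
\theta(u')-\theta(u)\geq\textstyle\sum_ix_{r_i},
\]
with equality only if $k=0$ and $[u]=[u']$. Now let $B_0,\dots,B_m$, with $m\geq1$, be blocks such that $B_0$ and $B_m$ consist of events and, for each $i\geq1$, we have $B_{i-1}\neq B_i$ and some element of $B_{i-1}$ lies below some element of $B_i$. Cutting this sequence at its blocks of events and adding, we get
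\begin{equation}\label{eq:increase}
\theta(B_m)-\theta(B_0)>\sum_{i\,:\,B_i=\{r\}\subseteq N}x_r\ \geq0 .
\end{equation}
So no cycle of blocks contains a block of events. There is no cycle within $N$, as $D$ is a poset. The blocks are connected by construction, so (N1) holds. Condition (N3) follows from \eqref{eq:increase}, since $\theta=\lambda$ on $A$.

Let $p\in K$. Then $[p^-]\neq[p^+]$, as $x_p>0$. By \eqref{eq:links}, all links of a tight chain through $p$ have slack $0$, so they are direct. One of them ends at $p^-$ and one starts at $p^+$. This gives (N2).

Finally, put $y_B=\theta(B)$ for each block $B$ of events, and $y_{\{r\}}=x_r>0$ for $r\in N$. Then $\iota_\NN(y)=x$. Every $N$-chain of $D/\pi$ can be refined to a sequence as in \eqref{eq:increase}, so it has positive slack at $y$. Thus $y$ is an interior point of $Q_\NN$.
\end{proof}

\subsection{The points of a network}
Let $\NN=(K,N,\pi)$ be any network. Call a $C$-chain \emph{$\NN$-critical} if it contains no element of $N$ and each of its links lies within one block.

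\begin{lemma}\label{lem:network}
The map $\iota_\NN$ sends $Q_\NN$ into $\OO_C$, and it has an affine left inverse with integer coefficients. If $y$ is an interior point of $Q_\NN$ and $x=\iota_\NN(y)$, then:
\begin{enumerate}
\item[(i)] an element $p\in C$ has $x_p=0$ exactly when $p\in Z$, and a $C$-chain is tight at $x$ exactly when it is $\NN$-critical;
\item[(ii)] $\NN(x)=\NN$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y\in Q_\NN$ and $x=\iota_\NN(y)$, and put $\theta(u)=y_{[u]}$ for each event $u$. Then \eqref{eq:times} holds. The slack of a direct link within one block is $0$. Every other link maps to an $N$-chain of $D/\pi$ with the same slack. For $p\in K$, the number $x_p$ is the slack of the $N$-chain $[p^-]<[p^+]$. So $x\in\OO_C$ by \eqref{eq:links}. At an interior point $y$, all $N$-chains have positive slack and $y_{\{r\}}>0$ for $r\in N$, by Lemma~\ref{lem:strict}. This proves (i).

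Next, any two comparable events $u<u'$ of the same block form a direct link. Indeed, if $u=p^-$ with $p\in K$, then $p^-<p^+\leq u'$, and convexity would put $p^+$ into $[p^-]$, against (N2). In the same way, $u'$ is not $q^+$ with $q\in K$.

Let $p\in K$. The block $[p^-]$ is connected and has at least two elements. So it contains a direct link $r^+<p^-$, where $r\in K$ or $r\notin C$. If $r\in K$, we repeat the argument with $r$. Doing the same upwards from $p^+$, we find an $\NN$-critical chain through $p$. For every $y$, the number $y_{[p^-]}$ is the sum of the coordinates of $x$ that precede $p$ on this chain, and $y_{[p^+]}=y_{[p^-]}+x_p$. Every other block $[r]$ has $y_{[r]}=x_r$. This gives the left inverse.

Now let $y$ be interior. By (i) and the previous paragraph, the sets $Z$, $K$, $N$ and the function $\theta$ are the ones attached to $x$ before Lemma~\ref{lem:point}. The direct links of slack $0$ are exactly the comparable pairs that lie in one block. As the blocks are connected, they are the components of the graph of these links. This proves (ii).
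\end{proof}

\subsection{The face theorem}
\begin{theorem}\label{thm:faces}
The map $\NN\mapsto F_\NN=\iota_\NN(Q_\NN)$ is a bijection from the networks onto the nonempty faces of $\OO_C$. The face $F_\NN$ is unimodularly equivalent to $\OO_N(D/\pi)$, and its dimension is the number of unmarked blocks of $\pi$. We have $F_\NN\subseteq F_{\NN'}$ if and only if $Z'\subseteq Z$ and every $\NN'$-critical chain is $\NN$-critical.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:point} and~\ref{lem:network}, the set of $x\in\OO_C$ with $\NN(x)=\NN$ is the image of the interior of $Q_\NN$. It is nonempty by Lemma~\ref{lem:strict}. The tight inequalities at $x$ determine $\NN(x)$ by Lemma~\ref{lem:point}, and $\NN(x)$ determines them by Lemma~\ref{lem:network}(i). So these sets are the relative interiors of the nonempty faces, and taking closures gives the bijection. The map $\iota_\NN$ and its left inverse have integer coefficients, so $\iota_\NN$ is a unimodular equivalence onto $F_\NN$. Lemma~\ref{lem:strict} gives the dimension. The last statement compares the inequalities that are tight on the two faces.
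\end{proof}

For $C=\varnothing$ we have $D=P$, and Theorem~\ref{thm:faces} is the description of Stanley \cite{Stanley} and Pegel \cite{Pegel}.

\begin{example}\label{ex:face}
For $\CC(X)$, take $K=X$, $N=\varnothing$ and the blocks
\[
\{\hat0,a^-,b^-\},\quad\{a^+,b^+,c^-\},\quad\{c^+,g^-,h^-\},\quad\{g^+,h^+,\hat1\}.
\]
The quotient is a chain with two unmarked blocks, so the face is a triangle. It is the face on which all four maximal chains of $X$ are tight. For $K=\{a,c,g\}$ and $N=\{b,h\}$, the blocks $\{\hat0,a^-\}$, $\{a^+,c^-\}$, $\{c^+,g^-\}$, $\{g^+,\hat1\}$, $\{b\}$, $\{h\}$ give the facet $x_a+x_c+x_g=1$.
\end{example}

\begin{corollary}\label{cor:universal}
Up to unimodular equivalence, the nonempty faces of chain polytopes are exactly the chain-order polytopes. In particular, every order polytope is a face of a chain polytope.
\end{corollary}
\begin{proof}
For an unmarked poset, the only marked blocks of $D/\pi$ are its least and its greatest element. So each face is a chain-order polytope by Theorem~\ref{thm:faces}.

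Conversely, let $P=P_0\cup\{\hat0,\hat1\}$ and $C\subseteq P_0$. Let $K$ be the set of pairs $(a,b)$ with $a<b$ in $P\setminus C$. Say that $(a,b)$ starts at $a$ and ends at $b$, and that an element $r\in C$ starts and ends at $r$. Order $P'=K\sqcup C$ by putting $p<q$ when $p\neq q$ and the end of $p$ is at most the start of $q$ in $P$. This is a partial order.

For the chain polytope of $P'$, form $D=D(K,C)$. Define $\psi\colon D\to P$ by $\psi((a,b)^-)=a$ and $\psi((a,b)^+)=b$, with $\psi$ fixing $\hat0$, $\hat1$ and the elements of $C$. The map $\psi$ is order-preserving, so its fibres form an acyclic partition $\pi$. For $e\in P_0\setminus C$, the fibre over $e$ consists of the elements $(a,e)^+$ and $(e,b)^-$. Both kinds occur, and each element of the first kind lies below each element of the second. The fibre over $\hat0$ consists of $\hat0$ and the elements $(\hat0,b)^-$, and the fibre over $\hat1$ is dual to it. So $(K,C,\pi)$ is a network. Every relation of $P$ lifts to a relation of $D$, so $D/\pi\cong P$. By Theorem~\ref{thm:faces}, the face of this network is equivalent to $\OO_C(P)$.
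\end{proof}

\section{The degeneration}\label{sec:family}
Let $\Lambda_m$ be the set of lattice points of $m\OO_\varnothing$. For $v\in\Lambda_m$, we form $L_p(v)$ and $\phi_C(v)$ with the marking $m\lambda$. Take variables $s_p$ and $\tau_p$ for $p\in V$, and put
\[
\Phi_{m,v}=\prod_{p\in V}s_p^{\,v_p-L_p(v)}\,(1+\tau_ps_p)^{L_p(v)}\ \in\Bbbk[\tau,s].
\]
As a polynomial in $s$,
\begin{equation}\label{eq:lowest}
\Phi_{m,v}=s^{\phi_V(v)}+\text{terms of larger total degree}.
\end{equation}
For fixed $m$, the exponents $\phi_V(v)$ are distinct by Lemma~\ref{lem:transfer}. So the polynomials $\Phi_{m,v}$ are linearly independent, and they remain so after every specialization of $\tau$.

\begin{lemma}\label{lem:fibre}
Let $\mathbb F\supseteq\Bbbk$ be a field, let $c\in\mathbb F^V$, and put $C=\{p:c_p=0\}$. Put $t_p=s_p$ for $p\in C$ and $t_p=1+c_ps_p$ otherwise. Then the polynomials $\Phi_{m,v}|_{\tau=c}$, for $v\in\Lambda_m$, form a basis of the $\mathbb F$-span of the monomials $t^x$ with $x\in m\OO_C\cap\mathbb Z^V$.
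\end{lemma}
\begin{proof}
For $p\in C$, the factor of $p$ becomes $t_p^{\,v_p-L_p(v)}$. For $p\notin C$, it becomes a nonzero multiple of $(t_p-1)^{v_p-L_p(v)}\,t_p^{L_p(v)}$. So each monomial $t^x$ that occurs satisfies
\[
x_p=v_p-L_p(v)\geq0\ \ (p\in C),\qquad L_p(v)\leq x_p\leq v_p\ \ (p\in V\setminus C).
\]
Let $a<p_1<\dots<p_k<b$ be a $C$-chain, and put $p_0=a$. By \eqref{eq:telescope} and $x_a\leq v_a$, we have $x_a+\sum_ix_{p_i}\leq v_{p_k}$. Also $v_{p_k}\leq x_b$, since $x_b=v_b$ if $b$ is marked and $x_b\geq L_b(v)$ otherwise. Hence $x\in m\OO_C$. The polynomials are independent by \eqref{eq:lowest}, and their number is the number of lattice points of $m\OO_C$ by Lemma~\ref{lem:transfer}.
\end{proof}

Let $\RR\subseteq\Bbbk[\tau,s,z]$ be the free $\Bbbk[\tau]$-module with basis $\Phi_{m,v}z^m$, where $m\geq0$ and $v\in\Lambda_m$.

\begin{theorem}\label{thm:family}
The module $\RR$ is a graded $\Bbbk[\tau]$-algebra generated in degree $1$. For every field $\mathbb F\supseteq\Bbbk$ and every $c\in\mathbb F^V$, its fibre at $\tau=c$ is isomorphic, as a graded algebra, to $\mathbb F[\OO_C]$ with $C=\{p:c_p=0\}$.
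\end{theorem}
\begin{proof}
Let $f=\Phi_{m,v}\Phi_{m',v'}$. Apply Lemma~\ref{lem:fibre} with $\mathbb F=\Bbbk(\tau)$ and $c=\tau$. Since $\Lambda_m+\Lambda_{m'}\subseteq\Lambda_{m+m'}$, we get $f=\sum_w\alpha_w\Phi_{m+m',w}$ with $\alpha_w\in\Bbbk(\tau)$. Suppose that some $\alpha_w$ is not a polynomial, and choose such a $w$ for which $s^{\phi_V(w)}$ has least degree. By \eqref{eq:lowest}, the coefficient of this monomial in $f$ is $\alpha_w$ plus a polynomial. This is impossible, as $f\in\Bbbk[\tau,s]$. So $\RR$ is closed under multiplication.

Let $m\geq1$ and $v\in\Lambda_m$. For $0\leq j<m$, put $v^j=\lfloor(v+j)/m\rfloor$, coordinate by coordinate. Then $v^j\in\Lambda_1$ and $\sum_jv^j=v$. Nondecreasing functions commute with maxima, so $L_p(v^j)=\lfloor(L_p(v)+j)/m\rfloor$, and hence $\sum_jL_p(v^j)=L_p(v)$. Thus $\Phi_{m,v}=\prod_j\Phi_{1,v^j}$, and $\RR$ is generated in degree $1$.

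Substituting $\tau=c$ gives a ring homomorphism from the fibre to $\mathbb F[s,z]=\mathbb F[t,z]$. By Lemma~\ref{lem:fibre}, it sends the basis of the fibre to a basis of $\mathbb F[\OO_C]$.
\end{proof}

Let $C\subseteq C'$. Restrict the family to the line on which $\tau_p=0$ for $p\in C$, $\tau_p=\varepsilon$ for $p\in C'\setminus C$, and $\tau_p=1$ for $p\notin C'$. The fibre is $\Bbbk[\OO_C]$ for $\varepsilon\neq0$ and $\Bbbk[\OO_{C'}]$ for $\varepsilon=0$. This proves Theorem~\ref{thm:main}(b). For the marked posets of \cite{ABS}, it is a degeneration of the GT toric variety to the FFLV toric variety.

\begin{example}\label{ex:family}
For an unmarked poset, $\Lambda_1$ consists of the indicator vectors of upper sets. Let $y_M$ be the generator of the upper set with set of minimal elements $M$. For $X$, on the line $\tau_c=\varepsilon$ with all other $\tau_p=0$, the generators satisfy
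\[
y_gy_h=y_{gh}\,y_\varnothing,\qquad y_ay_b=y_{ab}\,(y_\varnothing+\varepsilon y_c).
\]
For $\varepsilon\neq0$, a linear change of variables separates the two quadrics, which gives the ring of $\OO(X)$. For $\varepsilon=0$ they share a variable, which gives the ring of $\CC(X)$.
\end{example}

\begin{corollary}\label{cor:betti}
If $C\subseteq C'$, then $\beta_{i,j}(\Bbbk[\OO_C])\leq\beta_{i,j}(\Bbbk[\OO_{C'}])$ for all $i$ and $j$. If $\Bbbk$ has positive characteristic, the same inequality holds for the Hilbert--Kunz functions.
\end{corollary}
\begin{proof}
Restrict $\RR$ to the line above, and form the Koszul complex of the elements $\Phi_{1,v}z$. Its part of degree $j$ is a complex of free $\Bbbk[\varepsilon]$-modules of finite rank. Over $\Bbbk(\varepsilon)$ it computes the numbers $\beta_{i,j}$ for $\OO_C$, as Betti numbers do not change under field extension. At $\varepsilon=0$ it computes those for $\OO_{C'}$. The ranks of the differentials cannot increase under specialization, so the dimensions of the homology cannot decrease.

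For a power $q$ of the characteristic, apply the same argument to the graded pieces of the cokernel of the map $\bigoplus_v\RR(-q)\to\RR$ given by the elements $(\Phi_{1,v}z)^q$.
\end{proof}

The same basis solves an interpolation problem. For unmarked posets, the next statement follows from \cite{RR}.

\begin{corollary}\label{cor:hilbert}
Let $\Bbbk$ have characteristic $0$. The polynomials of degree at most $j$ induce on $\Lambda_1$ a space of functions whose dimension is the number of lattice points $x\in\OO_V$ with $\sum_px_p\leq j$.
\end{corollary}
\begin{proof}
Consider the matrix with entries $\prod_p\binom{w_p}{\alpha_p}$, with rows $w\in\Lambda_1$ and columns $\alpha\in\mathbb Z_{\geq0}^V$ of sum at most $j$. Its columns span the space in question. Its rows are the truncations to degree $j$ of the polynomials $\prod_p(1+s_p)^{w_p}$. By Lemma~\ref{lem:fibre}, these polynomials have the same span as the polynomials $\Phi_{1,v}$ at $\tau=(1,\dots,1)$. By \eqref{eq:lowest}, the truncations of the latter are independent for $\sum_p\phi_V(v)_p\leq j$ and vanish otherwise.
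\end{proof}

The lattice points of the FFLV polytope index a monomial basis of the irreducible $\mathfrak{sl}_n$-module that is compatible with its PBW filtration \cite{FFL}. So the Hilbert function of the set of GT patterns lists the dimensions of the terms of this filtration.

\section{Strictness and the equality case}\label{sec:equality}
The inequality of Corollary~\ref{cor:betti} can be strict. This already follows from Miyazaki's examples \cite{Miy}; here is a small example that can be checked by hand.

\begin{proposition}\label{prop:strict}
For the poset $Y$ of Figure~\ref{fig:posets}, the Betti tables of $\Bbbk[\OO(Y)]$ and $\Bbbk[\CC(Y)]$ differ.
\end{proposition}
\begin{proof}
An Ehrhart ring $\Bbbk[Q]$ is Cohen--Macaulay, and its canonical module is spanned by the interior lattice points of the dilates $mQ$ \cite[Theorem~6.3.5]{BH}. The degrees of the minimal generators of this module are determined by the last column of the Betti table. We show that a generator of degree $7$ occurs for $\CC(Y)$ but not for $\OO(Y)$.

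Put $x_a=x_c=x_d=2$, and let all other coordinates be $1$. Every maximal chain has sum $6$, so $x$ is interior in $7\CC(Y)$. If $x$ were not a minimal generator, we could subtract the indicator vector of an antichain and reach the interior of $6\CC(Y)$. This antichain would lie in the chain $\{a,c,d\}$ and meet every maximal chain. But $c$ misses $\{a,e_1,e_2,d\}$, while $a$ and $d$ miss $\{a_1,a_2,c,d_1,d_2\}$.

An interior lattice point of $m\OO(Y)$ is a strictly order-preserving map $v\colon Y\cup\{\hat0,\hat1\}\to\mathbb Z$ with $v_{\hat0}=0$ and $v_{\hat1}=m$. Let $J$ be the set of elements that can be reached from $\hat0$ in the Hasse diagram by going down along arbitrary covers and up along covers on which $v$ increases by exactly $1$. If $\hat1\notin J$, then subtracting $1$ outside the order ideal $J$ keeps $v$ strict, so $v$ is not a minimal generator. If $\hat1\in J$, then $m$ is at most the number of upward steps minus the number of downward steps of some simple path from $\hat0$ to $\hat1$. There are seven such paths. They visit the elements $a,c,d$ in the orders $c$, $cd$, $cad$, $ac$, $acd$, $ad$, $adc$, and their differences are $6,5,6,5,4,5,6$. So every minimal generator has degree at most $6$.
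\end{proof}

Betti numbers do not detect unimodular equivalence: both rings of Example~\ref{ex:family} are complete intersections of two quadrics. Column vectors do detect it.

\begin{theorem}\label{thm:equality}
If $C\subseteq C'$, then $\col(\OO_C)\leq\col(\OO_{C'})$. Equality holds if and only if $\OO_C$ and $\OO_{C'}$ are unimodularly equivalent.
\end{theorem}
\begin{proof}
We work over $\mathbb C$. Let $S$ be the polynomial ring with one variable for each $v\in\Lambda_1$. Let $I_c$ be the kernel of the map from $S$ onto the fibre of $\RR$ at $c\in\mathbb C^V$. These ideals contain no linear forms. The group $G=\mathrm{GL}(S_1)$ carries $I_c$ to $I_{c'}$ if and only if the two fibres are isomorphic as graded algebras, and the stabilizer of $I_c$ is the group of graded automorphisms of the fibre.

By Theorem~\ref{thm:family}, the ideals $I_c$ lie in finitely many orbits, so they are all generated in degrees at most some $e$. As $\RR$ is free, the map $c\mapsto((I_c)_j)_{j\leq e}$ is a morphism to a product of Grassmannians, on which $G$ acts. The line of Section~\ref{sec:family} shows that the orbit belonging to $C'$ lies in the closure of the orbit belonging to $C$. The boundary of an orbit has smaller dimension than the orbit \cite[Section~8.3]{Hum}. So either the two rings are isomorphic, or $\mathbb C[\OO_{C'}]$ has the automorphism group of strictly larger dimension. The two polytopes have the same dimension, as their rings have the same Hilbert function. By \eqref{eq:BG}, we get $\col(\OO_C)\leq\col(\OO_{C'})$, with equality exactly when the rings are isomorphic as graded algebras.

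Unimodularly equivalent polytopes have isomorphic rings. For the converse, we recall the argument of \cite{BG}. The automorphisms of $\mathbb C[Q]$ that rescale the monomials form a torus, and distinct monomials have distinct weights for it. An automorphism that commutes with this torus therefore rescales the monomials, so the torus is maximal. Maximal tori are conjugate \cite[Section~21.3]{Hum}. Hence a graded isomorphism $\mathbb C[\OO_C]\to\mathbb C[\OO_{C'}]$ can be chosen to match the two tori, and it then sends monomials to multiples of monomials. So the semigroups of lattice points of the cones over the two polytopes are isomorphic as graded semigroups. Each of them generates the lattice of the linear span of its cone. The isomorphism therefore extends to these lattices, and in degree $1$ it is a unimodular equivalence.
\end{proof}

\begin{corollary}
For a finite poset $P$, the following are equivalent: (i)~$\col(\OO(P))=\col(\CC(P))$; (ii)~$\mathbb C[\OO(P)]$ and $\mathbb C[\CC(P)]$ are isomorphic as graded algebras; (iii)~$P$ has no induced subposet isomorphic to $X$.
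\end{corollary}
\begin{proof}
By Theorem~\ref{thm:equality} and its proof, each of (i) and (ii) is equivalent to the unimodular equivalence of the two polytopes. So is (iii), by \cite[Theorem~2.1]{HL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) is Theorem~\ref{thm:faces}. Part (b) is Theorem~\ref{thm:family} together with the paragraph that follows it. Part (c) is Corollary~\ref{cor:betti}, and part (d) is Theorem~\ref{thm:equality}.
\end{proof}

\end{document}
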